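\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\tD{\widetilde{\Delta}}
\newcommand\mtx[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Symmetries of $2$-bridge knots and the values\\
of their twisted Alexander polynomials at $\pm1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K(r)$ be a $2$-bridge knot whose group maps onto $\ZZ/2*\ZZ/p$, with $p$ odd, and let $\rho$ be its parabolic representation in $SL(2,\ZZ[s_0])$ pulled back from the torus knot $K(1/p)$. Hirasawa and Murasugi proved that the associated twisted Alexander polynomial takes the values $-2s_0^{-1}$ at $1$ and $-2s_0^{-1}\mu^2$ at $-1$, where $\mu\in\ZZ[s_0]$. We give a short proof, which obtains both values from two symmetries of the relator and gives a closed formula for $\mu$. The same symmetries prove the Silver--Williams conjecture on these values for all $2$-bridge knots.

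\medskip
\noindent Keywords: $2$-bridge knot, twisted Alexander polynomial, parabolic representation, palindrome, Hecke group.
\end{abstract}

\section{Introduction and statement of the theorems}

The Alexander polynomial of every knot takes the value $\pm1$ at $t=1$. Hirasawa and Murasugi \cite{HM} found an analogue of this fact for certain twisted Alexander polynomials, together with a restriction on the value at $t=-1$.

Fix an odd integer $p\ge3$, and let $H(p)$ consist of the $2$-bridge knots $K(r)$ whose group $G(K(r))$ has $\ZZ/2*\ZZ/p$ as a quotient. Write $x,y$ for the standard meridian generators, and let $s_0$ be any complex number for which
\[
\rho:\ x\mapsto\mtx1101,\qquad y\mapsto\mtx10{s_0}1
\]
is a representation of the torus knot group $G(K(1/p))$. If $K(r)\in H(p)$, then $x\mapsto x$, $y\mapsto y$ defines an epimorphism $G(K(r))\to G(K(1/p))$ (\cite{GR}, \cite{ORS}; see \cite[Section 3]{HM}). Thus $\rho$ is also a representation of $G(K(r))$, and it has a twisted Alexander polynomial $\tD_{\rho,K(r)}(t)$.

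\begin{thmA}[Hirasawa--Murasugi]
Let $K(r)\in H(p)$. Then $s_0^{-1}\in\ZZ[s_0]$, and

\noindent{\rm(1)} $\tD_{\rho,K(r)}(1)=-2s_0^{-1}$,

\noindent{\rm(2)} $\tD_{\rho,K(r)}(-1)=-2s_0^{-1}\mu^2$ for some $\mu\in\ZZ[s_0]$.
\end{thmA}

The proof in \cite[Sections 4--8]{HM} rewrites the relator of $K(r)$ as a product of conjugates of the relator of $K(1/p)$. It proceeds by induction on a continued fraction of $r$, once for $t=1$ and once for $t=-1$, through many cases modulo $4$.

The proof given here needs no continued fractions and no rewriting. Up to conjugacy, the relation of a $2$-bridge knot group is $V(x,y)=V(y,x)$, where $V$ is a palindrome. The exchange of $x$ and $y$ forces the twisted Alexander polynomial to have the form $P(t)^2-s_0Q(t)^2$. The palindromic symmetry gives a linear relation between $P$ and $Q$ at $t=\pm1$, which for knots in $H(p)$ reduces this expression to $2P(\pm1)^2$. Finally, $P(1)$ is read off from one matrix entry. Once $\rho$ is defined, the only outside result we use is the classical description of two point stabilizers in a Hecke group.

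A short additional argument covers all $2$-bridge knots.

\begin{thmB}
Let $K(r)$ be any $2$-bridge knot and $\rho:G(K(r))\to SL(2,\ZZ[s])$ a canonical parabolic representation (see Section 2). Then

\noindent{\rm(1)} $\tD_{\rho,K(r)}(1)$ is twice a unit of $\ZZ[s]$,

\noindent{\rm(2)} $\tD_{\rho,K(r)}(-1)=\tD_{\rho,K(r)}(1)\,\mu^2$ for some non-zero $\mu\in\ZZ[s]$.
\end{thmB}

On taking norms we obtain both parts of the conjecture of Silver and Williams recorded in \cite[Conjecture 10.1]{HM}.

The value at $t=1$ has been studied before for general $2$-bridge knots. Silver and Williams \cite[Theorem 6.1]{SW} determined its norm up to sign, which is the first part of their conjecture. March\'e and Yoon \cite{MY} computed the value itself up to sign, as a Reidemeister torsion expressed by continuants. So Theorem B\,(1) is essentially known. We know of no earlier proof of Theorem B\,(2), and of no proof of Theorem A\,(2) other than the original one.

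The symmetries of $2$-bridge knots that we use are classical, and their realization by matrices appears in \cite{MY}. Symmetry properties of the relator close to Lemma \ref{lem:word} are in Lee and Sakuma \cite{LS}. The use of a periodic symmetry to constrain a twisted Alexander polynomial goes back to Hillman, Livingston and Naik \cite{HLN}.

Section 2 fixes the notation. Section 3 draws the consequences of the two symmetries for an arbitrary $2$-bridge knot, and Section 4 describes the image of $\rho$ for knots in $H(p)$. Theorem A is proved in Section 5. The last two sections are applications of the method: Section 6 gives the formula for $\mu$, and Section 7 proves Theorem B and the Silver--Williams conjecture.

\section{Definitions and notation}

Let $r=\beta/\alpha$, where $0<\beta<\alpha$ are coprime odd integers, and put $\epsilon_k=(-1)^{\lfloor k\beta/\alpha\rfloor}$ for $0<k<\alpha$. Then $G(K(r))=\langle x,y\mid R\rangle$, where
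\[
R=WxW^{-1}y^{-1},\qquad
W=x^{\epsilon_1}y^{\epsilon_2}\cdots x^{\epsilon_{\alpha-2}}y^{\epsilon_{\alpha-1}} .
\]
A \emph{canonical parabolic representation} is a representation of $G(K(r))$ with
\[
\rho(x)=X=\mtx1101,\qquad \rho(y)=Y=\mtx10s1 .
\]
Comparing the $(1,2)$-entries in $\rho(W)X=Y\rho(W)$, we find that
\begin{equation}\label{eq:w}
\text{the first row of $\rho(W)$ is $(0,w)$, for some $w\neq0$.}
\end{equation}
As a polynomial in $s$, the $(1,1)$-entry of $\rho(W)$ has integer coefficients, constant term $1$ and leading coefficient $\pm1$ (see \cite{Ri}). Hence $s$ is an algebraic integer and a unit of $\ZZ[s]$. In particular, $2$ is not a unit of $\ZZ[s]$.

Let $F$ be the free group on $x,y$, and let $\Lambda=\ZZ[s][t^{\pm1}]$. Define a ring homomorphism $\Phi=\Phi_t:\ZZ F\to M_{2,2}(\Lambda)$ by $x\mapsto tX$, $y\mapsto tY$. Thus $\Phi(R)=I$ and $\Phi_1=\rho$.

\begin{dfn}[\cite{Wa}]
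The twisted Alexander polynomial associated to $\rho$ is
\[
\tD(t)=\tD_{\rho,K(r)}(t)=\frac{\det\Phi(\partial R/\partial x)}{\det\Phi(y-1)}
=\frac{\det\Phi(\partial R/\partial x)}{(t-1)^2}.
\]
\end{dfn}

Here $\partial/\partial x$ is the Fox derivative, so that
\begin{equation}\label{eq:fox}
\Phi(\partial R/\partial x)=\Phi(W)+(I-tY)\,\Phi(\partial W/\partial x).
\end{equation}

We shall use two commuting involutions of $F$,
\[
\sigma:(x,y)\mapsto(y,x),\qquad \iota:(x,y)\mapsto(x^{-1},y^{-1}),
\]
and their product $\theta=\sigma\iota$. They are realized by the matrices
\[
J=\mtx01s0,\qquad E=\mtx100{-1},\qquad\text{which satisfy}\quad J^2=sI,\quad EJE=-J.
\]
Indeed, conjugation by $J$ exchanges $X$ and $Y$, and conjugation by $E$ inverts both. So for $u\in\ZZ F$,
\begin{equation}\label{eq:sym}
\Phi_t(\sigma u)=J\,\Phi_t(u)\,J^{-1},\qquad \Phi_t(\iota u)=E\,\Phi_{1/t}(u)\,E .
\end{equation}
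The matrices commuting with $J$ are exactly those of the form $PI+QJ$.

\section{Symmetries of the twisted Alexander matrix}

In this section $K(r)$ is any $2$-bridge knot. A \emph{palindrome} is a word in the letters $x^{\pm1},y^{\pm1}$ that reads the same backwards. It satisfies $\iota(V)=V^{-1}$.

\begin{lemm}\label{lem:word}
There are $g\in F$ and a palindrome $V$ of odd length such that
\[
gV=Wx\,\theta(g)\qquad\text{and}\qquad R=g\,V\sigma(V)^{-1}g^{-1}.
\]
\end{lemm}

\begin{proof}
For every integer $k$, let $\epsilon_k$ be the sign of $\sin\frac{(2k\beta-1)\pi}{2\alpha}$. This agrees with the earlier definition for $0<k<\alpha$, and gives $\epsilon_\alpha=1$ and $\epsilon_{k+\alpha}=-\epsilon_k$. Put $z_k=x^{\epsilon_k}$ for odd $k$ and $z_k=y^{\epsilon_k}$ for even $k$. Then
\[
z_1\cdots z_\alpha=Wx,\qquad z_{k+\alpha}=\theta(z_k).
\]
Write $\alpha=2h+1$, and choose $m>h$ with $m\beta\equiv h+1\pmod\alpha$. Then $2m\beta-1$ is an odd multiple of $\alpha$, so the sine for $k=m+j$ is $\pm\cos(j\beta\pi/\alpha)$, an even function of $j$. Hence $V=z_{m-h}\cdots z_{m+h}$ is a palindrome of length $\alpha$. With $g=z_1\cdots z_{m-h-1}$ we have
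\[
gV=z_1\cdots z_{m+h}=Wx\,\theta(g).
\]
Since $\beta$ is odd, $\epsilon_{\alpha-k}=\epsilon_k$ for $0<k<\alpha$, that is, $\theta(W)=W^{-1}$. Therefore $R=Wx\,\theta(Wx)=gV\theta(V)g^{-1}$, and $\theta(V)=\sigma(V)^{-1}$.
\end{proof}

Fix such $g$ and $V$, and let $\varphi$ denote the first row of $\rho(g)$.

\begin{lemm}\label{lem:row}
The matrix $\rho(V)$ commutes with $J$, and $\varphi\,\rho(V)JE=sw\,\varphi$.
\end{lemm}

\begin{proof}
Apply $\rho$ to the identities of Lemma \ref{lem:word} and use \eqref{eq:sym}. The second gives $\rho(V)=J\rho(V)J^{-1}$. The first gives $\rho(g)\rho(V)JE=\rho(W)XJE\,\rho(g)$, and the first row of $\rho(W)XJE$ is $(sw,0)$ by \eqref{eq:w}.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:S}
There is a matrix $S(t)=P(t)I+Q(t)J$, with $P,Q\in\Lambda$, such that

\noindent{\rm(1)} $\Phi(\partial R/\partial x)=\Phi(g)\,S(t)\,(tX^{-1}-I)$,

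\noindent{\rm(2)} $\tD(t)=\det S(t)=P(t)^2-sQ(t)^2$ for $t=\pm1$,

\noindent{\rm(3)} $S(t)=-t\,\rho(V)\bigl(P(t)I-Q(t)J\bigr)$ for $t=\pm1$,

\noindent{\rm(4)} the first entry of the row $\varphi S(1)$ is $-w$.
\end{prop}

\begin{proof}
For $u\in F$ put $\delta(u)=(\partial u/\partial x)(x-1)\in\ZZ F$. Thus $\delta(uv)=\delta(u)+u\delta(v)$, $\delta(x)=x-1$ and $\delta(y)=0$. We have
\begin{equation}\label{eq:delta}
\sigma(\delta u)=\sigma(u)-1-\delta(\sigma u),\qquad \iota(\delta u)=\delta(\iota u),
\end{equation}
because in each identity the two sides obey the same product rule and agree on $x$ and $y$.

The relator $R_1=V\sigma(V)^{-1}=g^{-1}Rg$ satisfies
\[
\sigma(R_1)=R_1^{-1},\qquad \iota(R_1)=V^{-1}R_1^{-1}V .
\]
Let $T(t)=\Phi(\delta R_1)$. Since $\Phi(R_1)=I$, the product rule gives $\Phi(\delta(uR_1^{-1}u^{-1}))=-\Phi(u)T(t)$ for all $u\in F$. Now put $u=R_1$ in \eqref{eq:delta} and apply $\Phi$. By \eqref{eq:sym} we obtain
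\begin{equation}\label{eq:T}
J\,T(t)\,J^{-1}=T(t),\qquad E\,T(t^{-1})\,E=-t^{-e}\rho(V)^{-1}T(t),
\end{equation}
where $e$ is the exponent sum of $V$, an odd integer.

Define $S(t)=T(t)/(t-1)^2$. By the first identity in \eqref{eq:T}, $S=PI+QJ$ for rational functions $P$ and $Q$. As $(tX-I)(tX^{-1}-I)=(t-1)^2I$,
\[
\Phi(\partial R_1/\partial x)=S(t)(tX^{-1}-I)
=\mtx{(t-1)P}{\ (t-1)Q-tP}{(t-1)sQ}{\ (t-1)P-tsQ}.
\]
These four entries lie in $\Lambda$, in which $s$ and $t$ are units. The first column shows that $(t-1)P,\ (t-1)Q\in\Lambda$, and then the second shows that $P,Q\in\Lambda$.

Since $R=gR_1g^{-1}$, we get (1). Taking determinants gives (2), because $\det\Phi(g)$ is an even power of $t$. The second identity in \eqref{eq:T} reads $S(t)=-t^{e-2}\rho(V)\,E\,S(t^{-1})\,E$, which gives (3).

Finally, compare the $(1,2)$-entries in (1) at $t=1$. On the left we find $w$, by \eqref{eq:fox}, since the first row of $I-Y$ is zero. On the right we find minus the first entry of $\varphi S(1)$. This proves (4).
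\end{proof}

\section{The image of $\rho$}

In Sections 4--6 we take $s=s_0$ and write $p=2n+1$. Let $\Gamma$ be the group generated by $X$ and $Y$. The relation of $G(K(1/p))$ says that
\[
B:=(XY)^nX=Y(XY)^n .
\]
It follows that $BX=YB$ and $BY=XB$. So $J^{-1}B$ commutes with $X$ and $Y$, and is therefore scalar. Since $\det B=1$, we get
\begin{equation}\label{eq:b}
B=bJ,\qquad b\in\ZZ[s_0],\qquad b^2=-s_0^{-1},\qquad (XY)^p=B^2=-I .
\end{equation}
(These identities are also in \cite[Section 4]{HM}.)

We recall a classical fact (\cite{He}; see also \cite[Section 11.3]{Be}). Let $q\ge3$ be an integer and $\lambda=2\cos(\pi/q)$. \emph{The maps $z\mapsto-1/z$ and $z\mapsto z+\lambda$ of the upper half-plane generate a Fuchsian triangle group of type $(2,q,\infty)$. In this group they generate the stabilizers of $i$ and of $\infty$, respectively.}

\begin{lemm}\label{lem:hecke}
Let $A\in\Gamma$.

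\noindent{\rm(1)} If $A$ commutes with $J$, then $A=\pm I$ or $A=\pm bJ$.

\noindent{\rm(2)} If the first row of $A$ contains a zero, then this row is $\pm(1,0)$ or $\pm(0,b)$.
\end{lemm}

\begin{proof}
Since $(XY)^p=-I$ and $XY\ne-I$, the eigenvalues of $XY$ are $-\zeta^{\pm1}$, where $\zeta$ is a root of unity of odd order $q\ge3$. Hence $s_0=\operatorname{tr}XY-2=-(2+\zeta+\zeta^{-1})$. The lemma is invariant under Galois conjugation, so we may assume that $\zeta=e^{2\pi i/q}$ and $s_0=-\lambda^2$.

After conjugation by $\operatorname{diag}(\lambda,1)$, the matrices $B$ and $X$ act as $z\mapsto-1/z$ and $z\mapsto z+\lambda$. They generate $\Gamma$, since $Y=BXB^{-1}$. An element commuting with $B$ fixes $i$, which proves (1).

If $A_{11}=0$, then $B^{-1}A$ fixes $\infty$. So $A=\pm BX^k$, whose first row is $\pm(0,b)$. If $A_{12}=0$, apply this to $AB$, whose first row is $(0,bA_{11})$. This proves (2).
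\end{proof}

\section{Proof of Theorem A}

Modulo $2$ we have $X^2\equiv Y^2\equiv I$. Since $V$ is a palindrome of odd length, $\rho(V)$ is conjugate modulo $2$ to $X$ or $Y$, and so $\rho(V)\ne\pm I$. By Lemmas \ref{lem:row} and \ref{lem:hecke}\,(1),
\[
\rho(V)=cJ,\qquad c=\pm b .
\]
Comparing the coefficients of $J$ in Proposition \ref{prop:S}\,(3), we find $Q(t)=-tcP(t)$ for $t=\pm1$. As $s_0c^2=-1$, Proposition \ref{prop:S}\,(2) becomes
\begin{equation}\label{eq:square}
\tD(t)=2P(t)^2\qquad(t=\pm1).
\end{equation}

It remains to find $P(1)$. Lemma \ref{lem:row} now reads $c\,\varphi E=w\varphi$. Thus the non-zero row $\varphi=(\varphi_1,\varphi_2)$ is an eigenvector of $E$. So $w=\pm b$, and one entry of $\varphi$ is zero. By Lemma \ref{lem:hecke}\,(2), $\varphi$ is $\pm(1,0)$ or $\pm(0,b)$. In both cases the first entry of $\varphi S(t)$ is
\begin{equation}\label{eq:entry}
\varphi_1P(t)+s_0\varphi_2Q(t)=(\varphi_1-ts_0c\,\varphi_2)P(t)=\pm P(t)\qquad(t=\pm1).
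\end{equation}
Hence $P(1)=\pm w=\pm b$, by Proposition \ref{prop:S}\,(4).

By \eqref{eq:b}, $s_0^{-1}=-b^2$ and $b^{-1}=-s_0b$ lie in $\ZZ[s_0]$. Put $\mu=b^{-1}P(-1)\in\ZZ[s_0]$. Then \eqref{eq:square} gives
\[
\tD(1)=2b^2=-2s_0^{-1},\qquad \tD(-1)=2b^2\mu^2=-2s_0^{-1}\mu^2 .
\]
This proves Theorem A. \qed

\section{A formula for $\mu$}

In \cite[Section 9]{HM}, $\mu$ is computed by a recursion on continued fractions. It can also be written as a single sum. Let $W_j$ be the initial segment of $W$ of length $2j$.

\begin{prop}
For $K(r)\in H(p)$, we have
$\displaystyle\mu=\pm\, b^{-1}\sum_{j=0}^{(\alpha-3)/2}\rho(W_j)_{11}$.
\end{prop}

\begin{proof}
The $(1,1)$-entry of $\Phi_{-1}(\partial R/\partial x)$ is $\pm2P(-1)$, by Proposition \ref{prop:S}\,(1) and \eqref{eq:entry}. By \eqref{eq:w} and \eqref{eq:fox}, it is also $2\,\Phi_{-1}(\partial W/\partial x)_{11}$. The letter $x$ or $x^{-1}$ following $W_j$ contributes $W_j$ or $-W_jx^{-1}$ to $\partial W/\partial x$. Under $\Phi_{-1}$ these become $\rho(W_j)$ and $\rho(W_j)X^{-1}$, which have the same $(1,1)$-entry.
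\end{proof}

\begin{ex}
Let $p=3$, so that $s_0=-1$ and $b=1$. For $r=5/27$ the terms of the sum are
\[
1,\ 0,\ -1,\ -1,\ 0,\ 1,\ -1,\ -2,\ -1,\ -1,\ 0,\ -1,\ -1,
\]
and so $\mu=\pm7$. Since $K(5/27)=K(11/27)$ and $11/27=[3,2,6]$, this agrees with the value $8-1$ given by \cite[(9.2)]{HM}.
\end{ex}

\section{General $2$-bridge knots and the Silver--Williams conjecture}

We return to an arbitrary $2$-bridge knot and canonical parabolic representation.

\begin{proof}[Proof of Theorem B]
The matrices $S_\pm=S(\pm1)$ and $v=\rho(V)$ lie in the commutative ring $\ZZ[s]I+\ZZ[s]J$. Write $\overline{Z}=EZE$ for the involution $J\mapsto-J$ of this ring, so that $Z\overline Z=(\det Z)I$. Proposition \ref{prop:S}\,(3) says that
\[
S_+=-v\overline{S}_+,\qquad S_-=v\overline{S}_- .
\]
Hence $S_-\overline S_+=-\overline S_-S_+$, and therefore
\begin{equation}\label{eq:k}
S_-\overline S_+=kJ\qquad\text{for some }k\in\ZZ[s].
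\end{equation}
Since $S_-\equiv S_+\pmod 2$, we get $\tD(1)I\equiv kJ\pmod2$. So both $\tD(1)$ and $k$ lie in $2\ZZ[s]$.

Next let $\psi=\varphi S_+$. By Proposition \ref{prop:S}\,(4), $\psi=(-w,\psi_2)$ for some $\psi_2$. By Lemma \ref{lem:row},
\[
sw\,\psi=\varphi\,vJE\,S_+=\varphi\,v\overline S_+JE=-\psi JE=(-s\psi_2,\,-w).
\]
Thus $\psi_2=w^2$ and $sw^2=-1$. An element of our ring is determined by its first row, so $(\varphi_1I+\varphi_2J)S_+=-wI+w^2J$. Taking determinants,
\[
(\varphi_1^2-s\varphi_2^2)\,\tD(1)=w^2-sw^4=-2s^{-1}.
\]
As $\tD(1)\in2\ZZ[s]$, this proves (1).

Taking determinants in \eqref{eq:k} gives $\tD(-1)\tD(1)=-sk^2=(k/w)^2$. So $\tD(-1)=\tD(1)\mu^2$, where $\mu=k/(w\tD(1))$. This number lies in $\ZZ[s]$, because $k\in2\ZZ[s]$ and both $w$ and $\tD(1)/2$ are units. If $\mu=0$, then $S_-=0$ by \eqref{eq:k}. Then $S_+\equiv0\pmod2$ and $\tD(1)\in4\ZZ[s]$, contrary to (1). This proves (2).
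\end{proof}

Let $d$ be the degree of the algebraic integer $s$. The \emph{total twisted Alexander polynomial} $D(t)\in\ZZ[t^{\pm1}]$ is the product of the $d$ polynomials obtained from $\tD(t)$ by replacing $s$ with each of its conjugates. The following statement is the Silver--Williams conjecture, which was verified in \cite[Section 10]{HM} for the representations of Theorem A.

\begin{cor}
For every $2$-bridge knot and every canonical parabolic representation,

\noindent{\rm(1)} $|D(1)|=2^d$,

\noindent{\rm(2)} $|D(-1)|=2^dN^2$ for some non-zero integer $N$.
\end{cor}

\begin{proof}
Take norms from $\mathbb{Q}(s)$ to $\mathbb{Q}$ in Theorem B, and let $N$ be the norm of $\mu$.
\end{proof}

\end{document}
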